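\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\jc}{\mathcal{J}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\id}{\mathrm{id}}

\title{Constraint Function Isomorphism from \#CSP Partition Functions\\ via a Single Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz proved that homomorphism counts determine a graph up to isomorphism. Young extended this to
\#CSP: over any field of characteristic 0, two sets of constraint functions are isomorphic exactly when
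their partition functions agree on all instances. We give a self-contained proof of Young's theorem in a
few lines. One product, summed over all assignments, counts the isomorphisms between the two sets, and
multiplying it out gives a linear combination of partition functions. A separate application of the same
idea treats domain weights, labeled variables and simple instances. Liu and Meng found that Young's
statement for simple instances fails in general. We show that it holds once unary constraints are exempt
from the simplicity requirement.
\end{abstract}

\section{Introduction}

\paragraph{Graph homomorphisms.}
Let $X$ be a graph with adjacency matrix $A$. The number of homomorphisms from a graph $K$ to $X$ is
$\sum_{\theta} \prod_{uv \in E(K)} A_{\theta(u),\theta(v)}$, where $\theta$ runs over all maps
$V(K) \to V(X)$. Lov\'asz \cite{lovasz67} showed that these numbers determine $X$ up to isomorphism, and
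did the same for relational structures. The sum makes sense for any matrix $A$, and one may also put
weights on the vertices of $X$. The theorem was extended to real edge weights and positive vertex weights
by Lov\'asz \cite{lovasz06}, using graph algebras, and to complex symmetric matrices by Schrijver
\cite{schrijver}, using a M\"obius transform and invariant theory. Cai and Govorov \cite{caigovorov}
allowed vertex and edge weights in any field of characteristic 0, using Vandermonde interpolation.
Recently Brinke, Dawar and Pago \cite{bdp} determined the semirings over which the theorem holds for
undirected edge-weighted graphs. They use a power sum property to separate non-isomorphic graphs by a
formula with disequalities, and translate formulas into homomorphism counts.

\paragraph{Counting complexity and \#CSP.}
Replacing the matrix $A$ by several functions of arbitrary arities gives the partition function of a
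counting constraint satisfaction problem (\#CSP). Young \cite{young} proved the isomorphism theorem in
this setting in two ways. His interpolation proof pins a large number of variables, interpolates over three
families of instances, and then removes the pins. It deals with twin domain elements by contracting them
and introducing domain weights. His other proof works over $\mathbb{C}$ and realizes the intertwiners of
the automorphism group by gadgets.

Liu and Meng \cite{liumeng} use a labeled form of the theorem to show that the tractability criterion of
the Cai--Chen dichotomy \cite{caichen} is decidable. They give their own proof of that form. It extends the
labeling until every domain element is pinned, reads off the function values, matches the twin classes, and
interpolates to compare the sizes of these classes. They also give a counterexample to Young's stronger
claim that simple instances suffice.

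\paragraph{Our results.}
We give a new proof of Young's main theorem in its full generality.
\begin{theorem*}[Theorem~\ref{thm:main}, informal]
Over a field of characteristic 0, the values of the \#CSP partition function determine the constraint
functions up to a common renaming of the domain.
\end{theorem*}
The whole proof is in Section~\ref{sec:proof}. We take the domain of one constraint function set as the
set of variables, and write down a polynomial in the constraint values that is 1 on isomorphisms and 0 on
all other assignments. The proof needs no labeled instances, twins, domain weights or invariant theory,
and it invokes no earlier result.

The ingredients are old. Enforcing injectivity by identifying variables goes back to Lov\'asz
\cite{lovasz67}. Interpolating by repeating constraints is standard in counting complexity
\cite{dyergreenhill}, and our product is an explicit form of the Vandermonde argument of
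\cite{caigovorov}. For unweighted graphs it reduces to the inclusion--exclusion formula expressing induced
subgraph counts through homomorphism counts \cite[Chapter 5]{lovaszbook}. Among the proofs for weighted
graphs, those of \cite{schrijver} and \cite{bdp} are nearest in spirit to ours. The simplification comes
from interpolating all function values at once, with equality treated as one more function, so that the
quantity obtained is the number of isomorphisms itself.

Section~\ref{sec:general} is not needed for the main theorem. It proves Young's refinement for domain
weights, labels and simple instances, with a correction for unary constraints. When there are no unary
functions, we obtain his statement unchanged.

\section{Preliminaries}

Fix a field $\ff$ of characteristic 0. We write $[k] = \{1,\ldots,k\}$ and apply maps to tuples entrywise.

\paragraph{Counting Constraint Satisfaction Problems.}
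A \emph{constraint function set} $\fc = (F_j)_{j \in [t]}$ consists of a finite nonempty \emph{domain}
$V(\fc)$ and functions $F_j : V(\fc)^{n_j} \to \ff$ of arities $n_j \geq 1$. The functions are indexed and
need not be distinct. Two such sets are \emph{compatible} if they have the same $t$ and the same arities
$n_1,\ldots,n_t$.

\begin{definition}[Instance, $\fc(c,\theta)$, $Z_{\fc}$]
A \emph{constraint} on a finite set $V$ of variables is a tuple $c = (j,v_1,\ldots,v_{n_j})$ with
$j \in [t]$ and $v_1,\ldots,v_{n_j} \in V$, repetitions allowed. Its value under an assignment
$\theta : V \to V(\fc)$ is
\[
    \fc(c,\theta) = F_j(\theta(v_1),\ldots,\theta(v_{n_j})).
\]
An \emph{instance} is a pair $K = (V,C)$, where $C$ is a finite multiset of constraints on $V$. Its
\emph{partition function} is
\[
    Z_{\fc}(K) = \sum_{\theta : V \to V(\fc)} \ \prod_{c \in C} \fc(c,\theta).
\]
\end{definition}
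A constraint records only the index of its function, so $K$ can be evaluated over any compatible set
$\gc$. The value $Z_{\gc}(K)$ is written $Z_{\gc}(K_{\fc \to \gc})$ in \cite{young}.

\begin{definition}[$\cong$]
An \emph{isomorphism} between compatible sets $\fc$ and $\gc$ is a bijection
$\sigma : V(\fc) \to V(\gc)$ with $G_j(\sigma(\vx)) = F_j(\vx)$ for all $j \in [t]$ and
$\vx \in V(\fc)^{n_j}$. We write $\fc \cong \gc$ if there is one.
\end{definition}

\begin{theorem}[{Young \cite[Theorem 1]{young}}]
\label{thm:main}
Compatible constraint function sets $\fc$ and $\gc$ over $\ff$ are isomorphic if and only if
$Z_{\fc}(K) = Z_{\gc}(K)$ for every instance $K$.
\end{theorem}

\paragraph{Lagrange Interpolation.}
For a finite set $W \subseteq \ff$ and $a \in W$, put
\[
    L_a(z) = \prod_{w \in W \setminus \{a\}} \frac{z-w}{a-w}.
\]
This polynomial is 1 at $a$ and 0 on the rest of $W$.

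\section{The Product Proof}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An isomorphism matches the terms of $Z_{\fc}(K)$ with those of $Z_{\gc}(K)$. Conversely, suppose that the
partition functions agree. The instance with one variable and no constraints gives $|V(\fc)| = |V(\gc)|$.
Append to each of $\fc$ and $\gc$ the equality function on its domain, whose value at $(x,y)$ is 1 if
$x = y$ and 0 otherwise. The partition functions still agree, since we can remove equality constraints one
at a time, identifying the two variables of each, without changing either partition function.

Take $V = V(\fc)$ as the set of variables. Let $C$ be the set of all constraints on $V$, and let $W$ be the
set of all values of the functions in $\fc$ and $\gc$. For $\hc \in \{\fc,\gc\}$, put
\begin{equation}
\label{eq:product}
    N(\hc) = \sum_{\theta : V \to V(\hc)} \ \prod_{c \in C} L_{\fc(c,\id)}\bigl(\hc(c,\theta)\bigr).
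\end{equation}
The product is a polynomial in the values $\hc(c,\theta)$, with coefficients that do not depend on $\hc$ or
$\theta$. A monomial $\prod_c \hc(c,\theta)^{m_c}$, summed over $\theta$, is $Z_{\hc}(K)$ for the instance
$K$ on $V$ with $m_c$ copies of each $c$. Hence $N(\fc) = N(\gc)$.

On the other hand, the product is 1 if $H_j(\theta(\vx)) = F_j(\vx)$ for all $j$ and $\vx$, and is 0
otherwise. So $N(\hc)$ counts the maps $\theta$ with this property. The identity is one for $\hc = \fc$, so
$N(\gc) = N(\fc) \neq 0$ in characteristic 0, and there is such a map $\theta : V(\fc) \to V(\gc)$. It
preserves the values of the equality function, so it is injective. As the domains have the same size, it is
an isomorphism.
\end{proof}

\begin{remark}
\label{rem:witness}
The proof gives small witnesses. Let $q = |V(\fc)|$. If $\fc \not\cong \gc$, then the partition functions
differ on the one-variable instance or on an instance coming from a monomial of \eqref{eq:product}. Once
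its equality constraints are removed, this instance has at most $q$ variables and at most
$(|W|-1)\sum_{j \in [t]} q^{n_j}$ constraints.
\end{remark}

\section{The Labeled, Domain-Weighted Case}
\label{sec:general}

We turn to the refinements in \cite[Theorem 2, Corollaries 3 and 4]{young}. From here on, equality is not
appended to $\fc$ and $\gc$.

\subsection{Weights, Labels and Simple Instances}

\begin{definition}[$Z^{\varphi}_{\fc,\alpha}$]
\emph{Domain weights} for $\fc$ are a map $\alpha : V(\fc) \to \ff \setminus \{0\}$. An instance
$K = (V,C)$ is \emph{$k$-labeled} if distinct variables $u_1,\ldots,u_k$ are designated as labeled, where
$k \geq 0$. For $\varphi : [k] \to V(\fc)$, put
\[
    Z^{\varphi}_{\fc,\alpha}(K) =
    \sum_{\substack{\theta : V \to V(\fc) \\ \theta(u_a) = \varphi(a) \text{ for } a \in [k]}}
    \ \prod_{v \text{ unlabeled}} \alpha(\theta(v)) \prod_{c \in C} \fc(c,\theta).
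\]
We omit $\alpha$ when all weights are 1.
\end{definition}

Elements $i,i' \in V(\fc)$ are \emph{twins} if replacing $i$ by $i'$ in one argument of a function of $\fc$
never changes its value. The set $\fc$ is \emph{twin-free} if no two distinct elements are twins.

\begin{definition}[Almost simple instance]
A $k$-labeled instance is \emph{almost simple} if each of its non-unary constraints has pairwise distinct
variables, at least one of them unlabeled, and no two of its non-unary constraints (counted with
multiplicity) have the same set of variables.
\end{definition}

An almost simple instance without unary constraints is simple in the sense of \cite{young}. Simple
instances may not repeat a unary constraint, however, and this makes them too weak (compare
\cite{liumeng}). Let $\fc$ and $\gc$ each consist of one unary function on two elements, with values
$(0,3)$ and $(1,2)$. Both are twin-free and they are not isomorphic. Yet in a simple instance, over either
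set, each constrained variable contributes a factor 3 and each other variable a factor 2.

\begin{theorem}
\label{thm:general}
Let $\fc$ and $\gc$ be compatible, with domain weights $\alpha$ and $\beta$. Suppose that $\fc$ is
twin-free and $|V(\fc)| \geq |V(\gc)|$. Let $\varphi : [k] \to V(\fc)$ and $\psi : [k] \to V(\gc)$. If
$Z^{\varphi}_{\fc,\alpha}(K) = Z^{\psi}_{\gc,\beta}(K)$ for every almost simple $k$-labeled instance $K$,
then some isomorphism $\sigma$ from $\fc$ to $\gc$ satisfies $\beta \circ \sigma = \alpha$ and
$\sigma \circ \varphi = \psi$.
\end{theorem}

\subsection{Spreading Out the Product}

Each linear factor in \eqref{eq:product} forbids one value on one constraint. To obtain almost simple
instances, we make many copies of each variable and give each factor its own constraint.

Fix $\fc$, $\gc$ and $\varphi$ as in Theorem~\ref{thm:general}. Write $D = V(\fc)$ and $q = |D|$, and let
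$W$ be the set of all values of the functions in $\fc$ and $\gc$. A \emph{test} is an instance $(V,C)$
together with a map $\pi : V \to D$, giving each variable a \emph{type}, and a \emph{forbidden value}
$w_c \neq \fc(c,\pi)$ for each $c \in C$. Copies of a constraint may have different forbidden values. An
assignment $\theta : V \to V(\hc)$ \emph{passes} if $\hc(c,\theta) \neq w_c$ for all $c \in C$.

The next lemma resembles the sparse incomparability results of Ne\v{s}et\v{r}il and Zhu
\cite{nesetrilzhu}. Its pigeonhole step and star-shaped gadgets come from \cite{caigovorov,young}.
Attaching a gadget to every subset that the pigeonhole principle might select is the device of Descartes
\cite{descartes}.

\begin{lemma}
\label{lem:test}
There is an integer $e \geq 1$ such that, for every $m \in \mathbb{Z}_{\geq 0}^D$, some almost simple
$k$-labeled test has the following properties.
\begin{enumerate}
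    \item The labeled variable $u_a$ has type $\varphi(a)$, and exactly $e + m_i$ unlabeled variables have
    type $i$.
    \item For $\hc \in \{\fc,\gc\}$, the passing assignments are exactly the maps $\sigma \circ \pi$, where
    $\sigma$ is an isomorphism from $\fc$ to $\hc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\jc$ be the set of triples $(j,\vx,r)$ with $j \in [t]$, $\vx \in D^{n_j-1}$ and $r \in [n_j]$. For
$s : D \to V(\hc)$ and $y \in V(\hc)$, put
\[
    p_s(y) = \Bigl( H_j\bigl(s(x_1),\ldots,s(x_{r-1}),\,y,\,s(x_r),\ldots,s(x_{n_j-1})\bigr)
    \Bigr)_{(j,\vx,r) \in \jc}.
\]
Write $p$ for this map when $\hc = \fc$ and $s = \id$. Since $\fc$ is twin-free, $p$ is injective.

\emph{Construction.} Let $M = 1 + |W| \sum_{(j,\vx,r) \in \jc} (n_j-1)$. A \emph{pool} is a set of
unlabeled variables with exactly $M$ of each type. To \emph{anchor} a variable $v$ to a pool $A$ not
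containing $v$, do the following for each $(j,\vx,r) \in \jc$ and each $w \in W$ other than the
$(j,\vx,r)$ entry of $p(\pi(v))$. Add a constraint with index $j$ and forbidden value $w$, with $v$ in
position $r$ and variables of $A$ of types $x_1,\ldots,x_{n_j-1}$ in the other positions. Use no variable
of $A$ twice within one anchoring, which the choice of $M$ permits. Only one value in $W$ remains allowed
for each triple, so every passing $\theta$ satisfies
\begin{equation}
\label{eq:anchor}
    v \text{ is anchored to } A \text{ and } \theta = s \circ \pi \text{ on } A
    \quad \Longrightarrow \quad p_s(\theta(v)) = p(\pi(v)).
\end{equation}
Anchoring a set means anchoring each of its variables.

Start with a set $U$ of unlabeled variables, $(q+1)M$ of each type. For every pool $A \subseteq U$, create
two new pools $A'$ and $A''$, and anchor $A'$ to $A$, $A''$ to $A'$, and $U$ to $A''$. Let $X$ consist of
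the labeled variables, with $\pi(u_a) = \varphi(a)$, and $m_i$ new unlabeled variables of each type $i$.
Finally, fix a pool $A_0 \subseteq U$ and anchor $(U \setminus A_0) \cup X$ to $A_0$. Property 1 holds,
with $e$ the number of variables of each type outside $X$.

\emph{The test is almost simple.} A non-unary constraint made while anchoring $v$ has distinct variables,
namely $v$ and at least one unlabeled pool variable. Two such constraints made for the same $v$ share only
$v$, because the pools to which $v$ is anchored are disjoint. If constraints made for $v \neq v'$ had the
same set of variables, each of $v,v'$ would be anchored to a pool containing the other. This cannot happen,
as the anchors run only in the directions
\[
    A' \to U, \qquad A'' \to A', \qquad U \to A'', \qquad (U \setminus A_0) \cup X \to A_0.
\]

\emph{Property 2.} If $\sigma$ is an isomorphism, then $\hc(c,\sigma \circ \pi) = \fc(c,\pi) \neq w_c$, so
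$\sigma \circ \pi$ passes. Conversely, let $\theta$ pass. Suppose that $\theta = s \circ \pi$ on a pool
$A$, and that a set $B$ containing variables of every type is anchored to $A$. By \eqref{eq:anchor}, $p_s$
takes all $q$ distinct values of $p$. Since $|V(\hc)| \leq q$, the map $p_s$ is a bijection from $V(\hc)$
onto $p(D)$. Therefore
\begin{equation}
\label{eq:spread}
    \theta = s' \circ \pi \text{ on } B, \quad \text{where } s' = p_s^{-1} \circ p : D \to V(\hc)
    \text{ is a bijection.}
\end{equation}
By the pigeonhole principle, some $M$ variables of each type in $U$ receive a common value, so
$\theta = s \circ \pi$ on some pool $A \subseteq U$, for some $s$. Applying \eqref{eq:spread} to $A'$, then
$A''$, then $U$ gives $\theta = \sigma \circ \pi$ on all of $U$, for a bijection $\sigma$. The set
$U \setminus A_0$ contains every type and is anchored to $A_0$, so \eqref{eq:anchor} gives
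$p_\sigma \circ \sigma = p$. This says that $\sigma$ is an isomorphism. It also shows that $p_\sigma$ is
injective, so by \eqref{eq:anchor} we have $\theta(v) = \sigma(\pi(v))$ whenever $v$ is anchored to a pool
on which $\theta = \sigma \circ \pi$. This extends $\theta = \sigma \circ \pi$ from $U$ to $X$ and every
$A'$, and then to every $A''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given $m$, take the test of Lemma~\ref{lem:test} and consider
\[
    \prod_{c \in C} \frac{\hc(c,\theta) - w_c}{\fc(c,\pi) - w_c}.
\]
This is 1 if $\theta = \sigma \circ \pi$ for an isomorphism $\sigma$ from $\fc$ to $\hc$, and 0 otherwise.
Such a $\sigma$ is unique, as $\pi$ is onto. Multiplied out, the product is a linear combination of the
monomials $\prod_{c \in C'} \hc(c,\theta)$ for $C' \subseteq C$, with coefficients independent of $\hc$ and
$\theta$, and each $(V,C')$ is almost simple. Multiply by the weights of the unlabeled variables and sum
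over the assignments with the prescribed labeled values. The hypothesis gives
\[
    \sum_{\sigma \in S_{\fc}} \prod_{i \in D} \alpha(\sigma(i))^{e}\,\alpha(\sigma(i))^{m_i}
    = \sum_{\sigma \in S_{\gc}} \prod_{i \in D} \beta(\sigma(i))^{e}\,\beta(\sigma(i))^{m_i},
\]
where $S_{\fc}$ is the set of automorphisms of $\fc$ with $\sigma \circ \varphi = \varphi$, and $S_{\gc}$ is
the set of isomorphisms from $\fc$ to $\gc$ with $\sigma \circ \varphi = \psi$.

This holds for all $m$, so by linearity we may replace the monomial $\prod_i z_i^{m_i}$ by any polynomial.
Use $\prod_i L_{\alpha(i)}(z_i)$, with the Lagrange polynomials formed on the set of all values of $\alpha$
and $\beta$. After dividing by $\prod_i \alpha(i)^e \neq 0$, we get
\[
    |\{\sigma \in S_{\fc} : \alpha \circ \sigma = \alpha\}|
    = |\{\sigma \in S_{\gc} : \beta \circ \sigma = \alpha\}|.
\]
The first set contains the identity, so the second is nonempty.
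\end{proof}

\begin{corollary}
Let $\fc$ and $\gc$ be compatible, and let $\varphi : [k] \to V(\fc)$ and $\psi : [k] \to V(\gc)$. If
$Z^{\varphi}_{\fc}(K) = Z^{\psi}_{\gc}(K)$ for every almost simple $k$-labeled instance $K$, then there is
an isomorphism $\sigma$ from $\fc$ to $\gc$ such that $\sigma(\varphi(a))$ and $\psi(a)$ are twins for all
$a \in [k]$. In particular, almost simple instances suffice in Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
We contract twins as in \cite{caigovorov,young}. Changing one argument at a time shows that each function
of $\fc$ depends only on the twin classes of its arguments. So $\fc$ induces a twin-free set on these
classes. Give each class its size as a weight, which is nonzero in $\ff$, and pin $u_a$ to the class of
$\varphi(a)$. Grouping assignments by classes shows that every partition function value is unchanged. Do
the same for $\gc$. The statement is symmetric in $\fc$ and $\gc$, so we may assume that $\fc$ has at least
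as many classes. Theorem~\ref{thm:general} gives an isomorphism of the contracted sets that respects class
sizes and pins. Any choice of bijections between matched classes lifts it to the required $\sigma$.
\end{proof}

\section{Discussion}

The proof in Section~\ref{sec:proof} is constructive, by Remark~\ref{rem:witness}, and it shows where the
characteristic matters. It is used only to compare the domain sizes and to see that $N(\fc)$, the number of
automorphisms of $\fc$, is nonzero in $\ff$. For domains of equal size, Theorem~\ref{thm:main} therefore
also holds in any positive characteristic that does not divide this number.

The theorem also extends to infinitely many functions on a finite domain. If $\fc \not\cong \gc$, then each
of the finitely many bijections between the domains fails on some function. So a finite part of $\fc$ is
not isomorphic to the corresponding part of $\gc$, and Theorem~\ref{thm:main} applies to these parts.

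\end{document}
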